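# Projective lattice-ordered groups and MV-algebras over a base

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise geometrically the finitely generated projective extensions of any finitely presented abelian ℓ-group, unital ℓ-group or MV-algebra. The theorem of Baker and Beynon is the case of base $0$, and Cabrer's theorem is the case of base $\mathbb Z$. Over a general base a new obstruction appears. Each cell of the dual polyhedron carries a finite abelian group, and if this group needs $\delta$ generators, then the link of the cell in its fibre must be $(\delta-2)$-connected. Strong regularity is the level $\delta=1$ of this condition, and no level can be omitted. We also extend Cabrer's description of the $\mathbb Z$-retracts of a cube to every connected strongly regular polyhedron. Finally, we determine which infinite amalgams of finitely presented MV-algebras are projective.

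## 1. Known results and new results

All ℓ-groups are abelian. An *extension* of an algebra $G$ is a homomorphism $G\to H$, not necessarily injective. We call $H$ *projective over $G$* if every $G$-homomorphism out of $H$ lifts along every surjective $G$-homomorphism. Ordinary projectivity is projectivity over the initial object, which is $0$ for ℓ-groups and $(\mathbb Z,1)$ for unital ℓ-groups. By Mundici's equivalence [M1], all statements about unital ℓ-groups transfer to MV-algebras.

A *$\mathbb Z$-map* is a continuous piecewise linear map with finitely many pieces, each with integer coefficients. For a compact rational polyhedron $P$, let $\mathscr M(P)$ be the unital ℓ-group of $\mathbb Z$-maps $P\to\mathbb R$. The functor $\mathscr M$ is a duality between rational polyhedra and finitely presented unital ℓ-groups [MS, C2].

### Previous results

* Baker and Beynon [Ba, Be] proved that a finitely generated ℓ-group is projective if and only if it is finitely presented.
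* Cabrer and Mundici [CM1] proved that if $\mathscr M(P)$ is projective, then $P$ is contractible, contains an integer point, and is *strongly regular*. The last condition means that in a regular triangulation, the denominators of the vertices of each maximal simplex have greatest common divisor $1$. They proved the converse when $P$ has a collapsible triangulation.
* Cabrer [C1] proved the converse in general. Equivalently, these three conditions characterise the $\mathbb Z$-retracts of cubes.

Later work counts retractions [CM2] and transfers the characterisation to Wajsberg hoops [U]. To my knowledge, Cabrer's theorem is still the strongest characterisation in the unital case, and none was known over a general base.

### The main theorem

Every finitely presented extension of $\mathscr M(B)$, where $B\subseteq\mathbb R^m$, is dual to the projection
$$p:E\to B$$
of a rational polyhedron $E\subseteq B\times\mathbb R^n$. Write $E_b$ for the fibre over $b$. Fix any decomposition of $E$ as a complex of rational polytopes, for example a rational triangulation. We attach two objects to each cell $S$.

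Let $V$ be the linear span of $\{1\}\times S$ in $\mathbb R^{1+m+n}$, and let $\hat p$ be the projection to $\mathbb R^{1+m}$. The group
$$\Gamma(S)=\big(\hat p(V)\cap\mathbb Z^{1+m}\big)\big/\hat p\big(V\cap\mathbb Z^{1+m+n}\big)$$
is finite. Let $\delta(S)$ be its least number of generators. If $S$ is a regular simplex, $\Gamma(S)$ is the torsion subgroup of $\mathbb Z^{1+m}$ modulo the vectors $\operatorname{den}(v)\,(1,p(v))$, where $v$ runs over the vertices of $S$.

For $x$ in the relative interior of $S$, the *vertical link* of $S$ is
$$\Lambda(S)=(T_xE\cap\ker p)\setminus T_xS,$$
where $T_x$ denotes the tangent cone. It consists of the directions that stay in the fibre and leave $S$.

Every space is $(-2)$-connected, and $(-1)$-connected means nonempty. Contractible spaces are nonempty.

**Theorem A.** *$\mathscr M(E)$ is projective over $\mathscr M(B)$ if and only if the following conditions hold.*

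* *(i) $p:E\to B$ is a Serre fibration, and $E_b$ is contractible for every $b\in B$.*
* *(ii) There is a constant $C$ such that, for all integers $d\ge1$ and all $b\in B\cap\frac1d\mathbb Z^m$, every point of $E_b$ is within distance $C/d$ of a point of $E_b\cap\frac1d\mathbb Z^{m+n}$.*
* *(iii) For every cell $S$, the space $\Lambda(S)$ is $(\delta(S)-2)$-connected.*

Theorem B in §2 is the more general version without a unit. It also replaces (i) and (ii) by conditions on finitely many tangent cones. In that form it specialises exactly to the theorems of Baker–Beynon and Cabrer (§6). Our proof uses neither Cabrer's theorem nor collapsibility. For $B=[0,1]^m$, Theorem A describes the formulas of Łukasiewicz logic that are projective in Ghilardi's sense [G] when $m$ variables are parameters, which substitutions must fix.

If $B=\mathbb R^0$, every $\Gamma(S)$ is cyclic, and (iii) is strong regularity. One parameter already produces something new. Take $B=[0,1]$ and
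$$E=\{(t,y_1,y_2):\ t\in[0,1],\ (y_1-\tfrac12,\ y_2-\tfrac t2)\in[0,1]^2\cup[-1,0]^2\}.$$
This is a trivial bundle satisfying (i) and (ii), and both $\mathscr M(B)$ and $\mathscr M(E)$ are projective. Along the segment where the two squares meet, $\Gamma=(\mathbb Z/2)^2$ and the vertical link is disconnected. So $\mathscr M(E)$ is not projective over $\mathscr M(B)$.

### Further results

The method also strengthens Cabrer's theorem when there is no base. His theorem is the case $Q=[0,1]^n$ of the following.

**Theorem C.** *Let $Q$ be a connected strongly regular rational polyhedron, and let $P\subseteq Q$ be a nonempty rational polyhedron. Then $P$ is a $\mathbb Z$-retract of $Q$ if and only if:*

* *$P$ is a topological retract of $Q$;*
* *$P$ is strongly regular;*
* *the denominator of each rational point of $Q$ is a multiple of the denominator of some rational point of $P$.*

In §8, Theorem D shows that every level of (iii) is needed. Theorem E characterises the projective algebras among coproducts of arbitrarily many finitely presented MV-algebras, amalgamated over a finitely presented one. Together they show that the new obstruction also affects ordinary projectivity once finite generation is dropped. We do not claim to classify all infinitely generated projective algebras.

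## 2. The homogeneous setting

We use the sup norm. A *conical set* is a nonempty finite union of rational polyhedral cones in some $\mathbb R^d$. Its *lattice points* are its points in $\mathbb Z^d$. For a conical set $Q$, the set $\mathbb S(Q)=\{q\in Q:|q|=1\}$ is a compact polyhedron. On conical sets, $\mathbb Z$-maps are required to be positively homogeneous. Fans are finite, rational, and consist of pointed cones. The relative interior of a cone $\sigma$ is $\sigma^\circ$.

We use two standard facts; see [Ba, Be, E, M2].

**(F1)** Given finitely many conical subsets of $Q$, and finitely many homogeneous rational piecewise linear maps defined on them, $Q$ has a regular (unimodular) fan in which the subsets are unions of cones and the maps are linear on cones. On a regular fan, any lattice values at the primitive generators of the rays extend uniquely to a $\mathbb Z$-map that is linear on cones. In particular, $\mathbb Z$-maps to $\mathbb R^n$ extend from conical subsets.

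**(F2)** Let $\mathscr F(Q)$ be the ℓ-group of $\mathbb Z$-maps $Q\to\mathbb R$. Then $\mathscr F$ is a duality between conical sets and finitely presented ℓ-groups, and $\mathscr F(\mathbb R^d)$ is free on the coordinates. Every conical set is the zero set of a nonnegative $\mathbb Z$-map.

For $h\ge0$ we write $[a]_h=(a\vee -h)\wedge h$, applied coordinatewise to vectors.

Until §6, $B\subseteq\mathbb R^m$ and $E\subseteq B\times\mathbb R^n$ are conical sets, and $p:\mathbb R^{m+n}\to\mathbb R^m$ is the projection. A map is *over $B$* if it commutes with $p$. Borrowing Ščepin's term from topology, we call $E$ *soft over $B$* if there is a $\mathbb Z$-retraction $B\times\mathbb R^n\to E$ over $B$.

A *lifting problem* consists of conical sets $P\subseteq Q$ and $\mathbb Z$-maps $f:P\to E$ and $g:Q\to B$ with $pf=g|_P$. A *solution* is a map $F:Q\to E$ with $F|_P=f$ and $pF=g$. It is a *$\mathbb Z$-solution* if it is a $\mathbb Z$-map.

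**Lemma 2.1.** *The following are equivalent: $\mathscr F(E)$ is projective over $\mathscr F(B)$; $E$ is soft over $B$; every lifting problem has a $\mathbb Z$-solution.*

*Proof.* By (F2), $\mathscr F(B\times\mathbb R^n)$ is the free extension of $\mathscr F(B)$ on $n$ generators. Its quotient $\mathscr F(E)$ is projective over $\mathscr F(B)$ exactly when the quotient map splits over $\mathscr F(B)$. A splitting is dual to a $\mathbb Z$-retraction over $B$.

Given such a retraction and a lifting problem, extend the $\mathbb R^n$-component of $f$ to $Q$, pair it with $g$, and retract. Conversely, a retraction is a solution of the problem with $P=E$ and $Q=B\times\mathbb R^n$. ∎

**Tangent cones.** Put $T_xE=\{y: x+\varepsilon y\in E\text{ for all small }\varepsilon>0\}$. If $\Sigma$ is a fan with support $E$ and $x\in\sigma^\circ$, then
$$T_xE=\bigcup_{\sigma\subseteq\tau\in\Sigma}(\tau+\operatorname{span}\sigma).$$
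Near $x$, the set $E$ coincides with $x+T_xE=T_xE$. For $y\in T_xE$ and small $\varepsilon>0$,
$$T_y(T_xE)=T_{x+\varepsilon y}E. \tag{1}$$
The same statements hold for $B$.

Call a fan on $E$ *adapted* if $p$ maps each of its cones into a cone of some fixed fan on $B$. Adapted fans exist by (F1). The pair $(T_xE,T_{px}B)$ is constant on the relative interior of each cone of an adapted fan. Hence only finitely many such pairs occur.

We call $x\in E$ *smooth* if $T_xE$ is soft over $T_{px}B$. In particular, $0$ is smooth exactly when $E$ is soft.

For a rational subspace $V\subseteq\mathbb R^{m+n}$ with $W=p(V)$, put
$$\Gamma(V)=(W\cap\mathbb Z^m)/p(V\cap\mathbb Z^{m+n}).$$
Let $\delta(V)$ be the least number of generators of this finite group. Clearly $\delta(V)\le\dim W$.

Fix any fan $\Sigma$ with support $E$. For $\sigma\in\Sigma$ and $V=\operatorname{span}\sigma$, consider the following conditions, required for all $x\in\sigma^\circ$.

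* **(L$_\sigma$)** The space $(T_xE)_0\setminus V$ is $(\delta(V)-2)$-connected.
* **(T$_\sigma$)** For each $b\in T_{px}B\setminus p(V)$, the fibre $(T_xE)_b$ is contractible. If $b$ is a lattice point, this fibre contains a lattice point.

**Theorem B.** *The following are equivalent.*

* *(a) $\mathscr F(E)$ is projective over $\mathscr F(B)$.*
* *(b) The following three conditions hold:*
  * *(b1) there is a continuous retraction $B\times\mathbb R^n\to E$ over $B$;*
  * *(b2) for some $C$, every point of $E$ lying over a lattice point is within distance $C$ of a lattice point of the same fibre of $E$;*
  * *(b3) (L$_\sigma$) holds for all $\sigma\in\Sigma$.*
* *(c) (L$_\sigma$) and (T$_\sigma$) hold for all $\sigma\in\Sigma$.*

## 3. Necessity

**Lemma 3.1.** *Let $V$ be a rational subspace and $W=p(V)$. Let $\zeta\subseteq W\times\mathbb R^n$ be a rational cone whose lattice points all project into $p(V\cap\mathbb Z^{m+n})$. Then $\zeta$ has codimension at least $\delta(V)$ in $W\times\mathbb R^n$. In particular, this holds for $\zeta=V$.*

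*Proof.* Let $A=(W\cap\mathbb Z^m)\times\mathbb Z^n$. The lattice points of $\zeta$ generate the group $A\cap\operatorname{span}\zeta$. So the surjection $A\to\Gamma(V)$ factors through $A/(A\cap\operatorname{span}\zeta)$. This quotient is free abelian, of rank equal to the codimension of $\zeta$. ∎

**Lemma 3.2.** *If $E$ is soft, every point of $E$ is smooth. If every point of $\sigma^\circ$ is smooth, then (L$_\sigma$) and (T$_\sigma$) hold.*

*Proof.* Let $r$ be a $\mathbb Z$-retraction over $B$. Its directional derivative at $x\in E$ sends $y$ to $(r(x+\varepsilon y)-x)/\varepsilon$, for small $\varepsilon>0$. This is a $\mathbb Z$-retraction of $T_{px}B\times\mathbb R^n$ onto $T_xE$ over $T_{px}B$. This proves the first assertion.

Now let $x\in\sigma^\circ$, and let $r:T_{px}B\times\mathbb R^n\to T_xE$ be a $\mathbb Z$-retraction over $T_{px}B$. Each fibre of $T_xE$ is a retract of $\mathbb R^n$, and $r$ sends lattice points to lattice points. This gives (T$_\sigma$).

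Put $V=\operatorname{span}\sigma$, $W=p(V)$, $\delta=\delta(V)$ and $Z=r^{-1}(V)\subseteq W\times\mathbb R^n$. A lattice point $z\in Z$ satisfies $pz=pr(z)\in p(V\cap\mathbb Z^{m+n})$. By Lemma 3.1, $Z$ is a finite union of cones $\zeta$ of codimension at least $\delta$.

Choose $w\in W$ outside all those subspaces $p(\operatorname{span}\zeta)$ that are proper in $W$. Then the closed set $Z_w$ lies in finitely many affine subspaces of codimension at least $\delta$ in $\{w\}\times\mathbb R^n$. By general position, its complement is $(\delta-2)$-connected. The map $r$ retracts this complement onto $(T_xE)_w\setminus V$, which is a translate of $(T_xE)_0\setminus V$ by a vector of $V$. This gives (L$_\sigma$). ∎

*Proof of (a)⇒(b).* Lemma 2.1 gives a $\mathbb Z$-retraction $r$ over $B$, hence (b1). For (b2), round the last $n$ coordinates of the given point to integers and apply $r$, which is Lipschitz. Lemma 3.2 gives (b3). ∎

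*Proof of (b)⇒(c).* Let $\rho$ be the retraction in (b1). Let $x\in E$ and $b\in T_{px}B$, and let $D$ be a closed ball in $\{b\}\times\mathbb R^n$. For small $\varepsilon>0$, the map
$$z\mapsto(\rho(x+\varepsilon z)-x)/\varepsilon$$
sends $D$ into $(T_xE)_b$ and fixes $D\cap T_xE$. Hence $(T_xE)_b$ is nonempty, and every map of a sphere into it is null-homotopic. Being a finite union of convex polyhedra, it is contractible.

Suppose $b$ is a lattice point. Moving $x$ within the relative interior of a cone of an adapted fan, we may assume that $x$ is a lattice point too. Choose $y\in(T_xE)_b$. For large integers $k$, the point $kx+y$ lies in $E$ over a lattice point. Let $z_k$ be a lattice point of the same fibre within distance $C$ of it. The lattice points $z_k-kx$ lie over $b$ and are bounded independently of $k$. Since $x+(z_k-kx)/k\in E$, they lie in $T_xE$ for large $k$. ∎

## 4. From continuous maps to $\mathbb Z$-maps

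The first lemma is an integral, fibrewise analogue of Hanner's theorem that being a neighbourhood retract is a local property [H].

**Lemma 4.1.** *There is a $\mathbb Z$-map $R:B\times\mathbb R^n\to B\times\mathbb R^n$ over $B$, fixing $E$ pointwise, such that $R^{-1}(E)$ is a neighbourhood in $B\times\mathbb R^n$ of every smooth point.*

*Proof.* If $0$ is smooth, take a retraction onto $E$. Otherwise take an adapted fan, and consider each cone $\sigma$ whose relative interior consists of smooth points.

For $x\in\sigma^\circ$, choose a $\mathbb Z$-retraction $r_\sigma:T_{px}B\times\mathbb R^n\to T_xE$ over $T_{px}B$. Extend $z\mapsto r_\sigma(z)-z$ to a $\mathbb Z$-map $d_\sigma:\mathbb R^{m+n}\to\{0\}\times\mathbb R^n$. Let $h_\sigma\ge0$ be a $\mathbb Z$-map whose zero set is the union of the cones not containing $\sigma$. Put
$$R_\sigma(z)=z+[d_\sigma(z)]_{h_\sigma(z)}.$$
If $z\in E$, then either $h_\sigma(z)=0$, or $z\in T_xE$ and $d_\sigma(z)=0$. So $R_\sigma$ fixes $E$.

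At $x\in\sigma^\circ$ we have $h_\sigma(x)>0$ and $d_\sigma(x)=0$. Hence $R_\sigma=r_\sigma$ near $x$. Since $E$ and $T_xE$ agree near $x$, the map $R_\sigma$ sends a neighbourhood of $x$ into $E$.

Let $R$ be the composite of all the $R_\sigma$, in any order. A point sufficiently near $x\in\sigma^\circ$ stays near $x$ under the factors applied before $R_\sigma$. It is then sent into $E$, and the remaining factors fix it. ∎

Let $\Omega$ be the interior of $R^{-1}(E)$ in $B\times\mathbb R^n$. It contains all smooth points and is invariant under positive scaling.

The next proof is the Kakutani–Krein argument for the lattice form of the Stone–Weierstrass theorem.

**Lemma 4.2.** *Let $P\subseteq Q$ be conical sets. Let $s:Q\setminus0\to\mathbb R^n$ be continuous and homogeneous, and suppose it agrees on $P\setminus0$ with a $\mathbb Z$-map. Let $e:Q\setminus0\to(0,\infty)$ be homogeneous and lower semicontinuous. Suppose that, for each primitive lattice point $v\in Q\setminus P$, some integer vector is at distance less than $e(v)$ from $s(v)$.*

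*Then there is a $\mathbb Z$-map $\varphi:Q\to\mathbb R^n$ with $\varphi=s$ on $P\setminus0$ and $|\varphi-s|<e$ on $Q\setminus0$.*

*Proof.* We may assume $n=1$. The $\mathbb Z$-maps on $Q$ that agree with $s$ on $P\setminus0$ form a nonempty lattice $\mathcal A$. Call a function $\varphi$ *good at $q$* if $|\varphi(q)-s(q)|<e(q)$. Members of $\mathcal A$ are good at all points of $P\setminus0$.

For $q\in\mathbb S(Q)\setminus P$, some integer linear form $\ell$ is good at $q$. If $q$ lies on a rational ray, this follows from the hypothesis, because integer forms take every integer value at a primitive vector. Otherwise the coordinates of $q$ generate a dense subgroup of $\mathbb R$.

Let $q'\ne q$ be another point of $\mathbb S(Q)$. Choose an integer form $\lambda$ with $\lambda(q)>0>\lambda(q')$, and a $\mathbb Z$-map $h_P\ge0$ with zero set $P$. Put $h=h_P\wedge(\lambda\vee0)$. For $\varphi\in\mathcal A$ and a large integer $k$, the function $\varphi+[\ell-\varphi]_{kh}$ lies in $\mathcal A$, is good at $q$, and equals $\varphi$ at $q'$. Applying this at most twice, we obtain for any $q,q'\in\mathbb S(Q)$ a function $\varphi_{q,q'}\in\mathcal A$ that is good at both points.

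Fix $q$. The open sets $\{\varphi_{q,q'}<s+e\}$ cover $\mathbb S(Q)$. The minimum $\varphi_q$ over a finite subcover satisfies $\varphi_q<s+e$ everywhere, and $\varphi_q(q)>s(q)-e(q)$. The open sets $\{\varphi_q>s-e\}$ cover $\mathbb S(Q)$ in turn. Take the maximum over a finite subcover. ∎

**Proposition 4.3.** *Suppose a lifting problem has, on $Q\setminus0$, a continuous homogeneous solution $s$ whose values are smooth points. Suppose also that, for each primitive $v\in Q\setminus P$, a path in $\Omega_{g(v)}$ joins $s(v)$ to a lattice point. Then there is a $\mathbb Z$-solution. On $Q\setminus0$ it is homotopic to $s$ through continuous homogeneous solutions.*

*Proof.* Write $s=(g,s_2)$. By compactness of $\mathbb S(Q)$, there is $\varepsilon>0$ such that $(g(q),y)\in\Omega$ whenever $|y-s_2(q)|<\varepsilon|q|$.

Let $D$ be the finite set of primitive $v\in Q\setminus P$ with $\varepsilon|v|\le1$. For $v\in D$, write the given path as $s(v)+(0,c_v(t))$, where $0\le t\le1$ and $c_v(0)=0$. By compactness, there are $\eta\in(0,\varepsilon)$ and pairwise disjoint, closed, scale-invariant neighbourhoods $N_v$ of $v$ in $Q\setminus0$, disjoint from $P$, such that
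$$(g(q),y)\in\Omega\quad\text{whenever}\quad q\in N_v,\ \ t\in[0,1],\ \ \Big|y-s_2(q)-\tfrac{|q|}{|v|}c_v(t)\Big|<\eta|q|.$$
With $\eta$ now fixed, shrink $N_v$ so that it contains no primitive $w\ne v$ with $\eta|w|\le1$.

Choose continuous scale-invariant functions $\lambda_v:Q\setminus0\to[0,1]$, supported in $N_v$, with $\lambda_v(v)=1$. Put
$$s'(q)=s_2(q)+\sum_{v\in D}\tfrac{|q|}{|v|}\,c_v(\lambda_v(q)).$$
Put $e(q)=\eta|q|$ on $\bigcup N_v$, and $e(q)=\varepsilon|q|$ elsewhere. Then $e$ is lower semicontinuous, and $|y-s'(q)|<e(q)$ implies $(g(q),y)\in\Omega$.

For $v\in D$, the vector $s'(v)$ is integral. Every other primitive $w\in Q\setminus P$ has $e(w)>1$. So Lemma 4.2 applies to $s'$ and $e$, and gives a $\mathbb Z$-map $\varphi$. Then $R\circ(g,\varphi)$ is a $\mathbb Z$-solution.

For the homotopy, deform $s_2$ to $s'$ by replacing $\lambda_v$ with $t\lambda_v$, then deform $s'$ linearly to $\varphi$. This stays in $\Omega$ and is constant on $P$. Compose it with $R$. ∎

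## 5. The inductive step

A solution cannot in general avoid the points not yet known to be smooth. The following proof arranges that it meets them only where the necessary congruences hold.

**Proposition 5.1.** *Let $V$ be a rational subspace with $E+V=E$. Put $W=p(V)$ and $\delta=\delta(V)$. Suppose that:*

1. *every point of $E\setminus V$ is smooth;*
2. *for $b\in B\setminus W$, the fibre $E_b$ is contractible, and contains a lattice point if $b$ is a lattice point;*
3. *$E_0\setminus V$ is $(\delta-2)$-connected.*

*Then $E$ is soft over $B$.*

*Proof.* Since $V\subseteq E$, hypothesis 2 gives $B=p(E)$. Hence $B+W=B$.

**Step 0: coordinates.** We first choose simplicial fans on $E/V$ and $B/W$ such that the induced linear map $\bar p$ sends cones onto cones. The construction is standard; compare [AK]. Start with any fan on $E/V$, and take a simplicial fan on $B/W$ in which the images of its cones are unions of cones. The cones $\sigma\cap\bar p^{-1}(\beta)$ form a fan on $E/V$ whose cones map onto cones. Triangulate it without adding rays.

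Choose rational vectors $b_j\in B$ representing generators of the rays of $B/W$. Choose rational vectors $a_i\in E$ representing generators of the rays of $E/V$. After rescaling the $a_i$ and adding vectors of $V$, each $p(a_i)$ is either $0$ or some $b_{j(i)}$. Fix a linear section $\iota:W\to V$ of $p$, and put $K=V\cap\ker p$. Every $x\in E$ has a unique expression
$$x=\iota(w)+k+\sum_i\alpha_i(x)\,a_i,$$
where $w\in W$, $k\in K$, $\alpha_i(x)\ge0$, and the indices with $\alpha_i(x)>0$ span a cone of the fan.

For a cone of $B/W$ with set of rays $J$, write $\beta=W+\sum_{j\in J}\mathbb R_{\ge0}b_j$. The map $E\to B$ is a trivial topological bundle over $\beta^\circ$. Indeed, over $w+\sum_{j\in J}\mu_jb_j$, subtract $\iota(w)$ and divide each $\alpha_i$ with $p(a_i)\ne0$ by $\mu_{j(i)}$. This identifies the fibre continuously with the fibre over $\sum_{j\in J}b_j$.

Let $L$ be the simplicial complex whose vertices are the $i$ with $p(a_i)=0$, and whose simplexes are the sets of such indices that span cones. Over $W$ the coordinates give a homeomorphism
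$$(E\cap p^{-1}W)\setminus V\ \cong\ W\times K\times(0,\infty)\times|L|. \tag{2}$$
The last two components are $\sum\alpha_i$ and $(\alpha_i)_i/\sum\alpha_i$. By hypothesis 3, $L$ is $(\delta-2)$-connected.

**Step 1: reduction to one cone of the base.** By Lemma 2.1 we must solve an arbitrary lifting problem $(P,Q,f,g)$. We extend $f$ over the sets $g^{-1}(\beta)$ one at a time, in order of increasing dimension of $\beta$. So we may assume that, for a single $\beta$,
$$g(Q)\subseteq\beta,\qquad g(Q\setminus P)\subseteq\beta^\circ.$$
Put $Z_0=f^{-1}(V)$.

**Step 2: reduction to a topological problem.** We claim that it suffices to find a conical set $Z\subseteq Q$ with these properties.

* **(Z1)** $Z\cap P=Z_0$, and $g(z)\in p(V\cap\mathbb Z^{m+n})$ for every lattice point $z\in Z$.
* **(Z2)** For every conical $Q'\subseteq Q$ with $Q'\cap Z=\{0\}$, there is a continuous map $s:\mathbb S(Q')\to E\setminus V$ with $ps=g$, and with $s=f$ on $\mathbb S(Q')\cap P$.

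Suppose $Z$ is given. Take a regular fan on $Q$ in which $P$ and $Z$ are unions of cones, and $f$ and $g$ are linear on cones. Let $Q'$ be the union of the cones having no ray in $Z$. Then $Q'\cap Z=\{0\}$. Extend the map $s$ of (Z2) homogeneously. Its values are smooth by hypothesis 1. We check the path condition of Proposition 4.3 at a primitive $v\in Q'\setminus P$.

If $\beta\ne W$, then $g(v)\notin W$. So $E_{g(v)}$ misses $V$ and lies in $\Omega$. By hypothesis 2, it is path connected and contains a lattice point.

If $\beta=W$, write $s(v)=\iota(g(v))+y$ with $y\in E_0\setminus V\subseteq\Omega$. The path $\iota(g(v))+\lambda y$, for $\lambda\ge1$, lies in $E\setminus V$. Consider the ball of radius $1$ about $\iota(g(v))+\lambda y$ in $\{g(v)\}\times\mathbb R^n$. After division by $\lambda$, these balls converge to $y$. So for large $\lambda$ the ball lies in $\Omega$, and it contains a lattice point.

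Proposition 4.3 therefore gives a $\mathbb Z$-solution $F'$ for the pair $P\cap Q'\subseteq Q'$.

Define $\mathbb Z$-maps $\pi:Q\to Q'$ and $\psi:Q\to V$, linear on cones, by their values at the primitive generators $v$:

* if $v\notin Z$, put $\pi(v)=v$ and $\psi(v)=0$;
* if $v\in Z$, put $\pi(v)=0$ and let $\psi(v)$ be a lattice point of $V$ over $g(v)$, with $\psi(v)=f(v)$ when $v\in P$.

These choices are possible by (Z1). The $\mathbb Z$-map $F=\psi+F'\pi$ takes values in $V+E=E$. Since $f$ and $g$ are linear on cones, $pF=p\psi+g\pi=g$, and on $P$ we have $F=\psi+f\pi=f$. This proves the claim.

In the remaining steps, $Q'$ is as in (Z2), and we write $X=\mathbb S(Q')$ and $A=X\cap P$.

**Step 3: the case $\beta\ne W$.** Take $Z=Z_0$. Condition (Z1) holds because $f$ sends lattice points to lattice points.

Extend $f$ to a continuous map $\tilde f:Q\to B\times\mathbb R^n$ with $p\tilde f=g$. Since $f(A)\subseteq E\setminus V\subseteq\Omega$, the map $R\tilde f$ sends some closed polyhedral neighbourhood $N$ of $A$ in $X$ into $E\setminus V$. It agrees with $f$ on $A$.

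The closure $Y$ of $X\setminus N$ misses $P$, so $g(Y)\subseteq\beta^\circ$. Over $\beta^\circ$, the set $E$ is a trivial bundle with contractible fibre, and it misses $V$. So the lift $R\tilde f$ extends from the subpolyhedron $N\cap Y$ to $Y$. This proves (Z2).

**Step 4: the case $\beta=W$.** Put $\Gamma=\Gamma(V)$. For a lattice point $q\in Q$, let $\gamma(q)\in\Gamma$ be the class of $g(q)$. Then $\gamma$ vanishes at the lattice points of $Z_0$.

If $L$ is empty, then $\delta=0$ and $Z_0=P$, so $Z=Q$ works. Assume that $L$ is nonempty, and label its vertices by distinct positive integers $i$.

*Auxiliary functions.* Choose a surjection $\theta:\mathbb Z^\delta\to\Gamma$. There is a $\mathbb Z$-map $u:Q\to\mathbb R^\delta$ that vanishes on $Z_0$ and satisfies $\theta u=\gamma$ at all lattice points. To construct it, take a regular fan on which $g$ is linear and in which $Z_0$ is a union of cones. Choose suitable values at the primitive generators, using $0$ at those in $Z_0$. The identity $\theta u=\gamma$ extends to all lattice points by regularity. Put
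$$c_i=(i,i^2,\dots,i^\delta),\qquad u_i=\langle c_i,u\rangle .$$

Multiply the functions $\alpha_i\circ f$ by a common positive integer so that they become $\mathbb Z$-maps on $P$. Extend them to $\mathbb Z$-maps $t_i$ on $Q$, and put $t=\max_it_i$. On $P$, the function $t$ is nonnegative and has zero set $Z_0$. Hence there is a constant $C\ge0$ with $|u_i|\le Ct$ on $P$ for all $i$. It is enough to check this at the generators of a fan on which all these functions are linear.

For distinct vertices $i_0,\dots,i_\delta$, the matrix with rows $c_{i_1}-c_{i_0},\dots,c_{i_\delta}-c_{i_0}$ has a nonzero Vandermonde determinant $\Delta$. Choose an integer $M>2C$ divisible by $|\Gamma|\Delta$ for each of these finitely many determinants. Define
$$\varphi_i=Mt_i+u_i,\qquad \varphi=\max_i\varphi_i,\qquad I(q)=\{i:\varphi_i(q)=\varphi(q)\}.$$
For $q\in P$,
$$t_i(q)=0\quad\Longrightarrow\quad\varphi(q)-\varphi_i(q)\ge(M-2C)\,t(q). \tag{3}$$

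Let $L^+$ be obtained from $L$ by adding as simplexes all sets of at most $\delta$ vertices. Put
$$Z=Z_0\cup\{q\in Q: I(q)\notin L^+\}.$$
The second set is the union, over the non-faces $J$ of $L^+$, of the sets $\{q:\varphi_i(q)=\varphi(q)\text{ for all }i\in J\}$. So $Z$ is conical.

*Proof of (Z1).* If $q\in P\setminus Z_0$, then (3) shows that $I(q)$ is contained in $\{i:t_i(q)>0\}$, which is a simplex of $L$. Thus $Z\cap P=Z_0$.

Let $z\in Z\setminus Z_0$ be a lattice point. We must show that $\gamma(z)=0$, which is automatic if $\delta=0$. The set $I(z)$ contains distinct vertices $i_0,\dots,i_\delta$. The numbers $t_i(z)$ are integers, so
$$\langle c_{i_k}-c_{i_0},u(z)\rangle\equiv0\pmod M\qquad(k=1,\dots,\delta).$$
Multiplying by the adjugate matrix gives $\Delta\,u(z)\in M\mathbb Z^\delta$. Hence $u(z)\in|\Gamma|\,\mathbb Z^\delta$, and $\gamma(z)=\theta u(z)=0$.

*Proof of (Z2).* For each non-face $J$ of $L^+$, the function $\varphi-\min_{i\in J}\varphi_i$ is positive on the compact set $X$. Also $(M-2C)t$ is positive on $A$. Let $\varepsilon>0$ be a common lower bound for these functions, and put
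$$\omega_i=(\varphi_i-\varphi+\varepsilon)\vee0.$$
At every point of $X$, the set $\{i:\omega_i>0\}$ is a nonempty simplex of $L^+$. At points of $A$, it is contained in $\{i:t_i>0\}$, by (3). So
$$\omega=(\omega_i)_i\Big/\sum_i\omega_i$$
is a continuous map $X\to|L^+|$. Its restriction to $A$ is linearly homotopic, inside $|L|$, to $(t_i)_i/\sum t_i$. The latter map is the $|L|$-component of $f|_A$ in (2).

The simplexes added to $L$ have dimension at most $\delta-1$, and $L$ is $(\delta-2)$-connected. So there is a retraction $|L^+|\to|L|$. Compose $\omega$ with it and apply the homotopy extension property of the polyhedral pair $(X,A)$. This extends the $|L|$-component of $f|_A$ to $X$. The components in $K$ and $(0,\infty)$ extend by Tietze's theorem. Taking $g$ as the $W$-component in (2) proves (Z2). ∎

## 6. Proofs of Theorems A and B

**Lemma 6.1.** *If (L$_\tau$) and (T$_\tau$) hold for every $\tau\in\Sigma$ containing $\sigma$, then every $x\in\sigma^\circ$ is smooth.*

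*Proof.* Use descending induction on $\dim\sigma$. Put $V=\operatorname{span}\sigma$. If $y\in T_xE\setminus V$, then for small $\varepsilon>0$ the point $x+\varepsilon y$ lies in $\tau^\circ$ for some $\tau\supsetneq\sigma$. It is smooth by induction. By (1), applied to both $E$ and $B$, the point $y$ is a smooth point of $T_xE$ over $T_{px}B$. So Proposition 5.1 applies to $T_xE$ over $T_{px}B$. ∎

Taking $\sigma=\{0\}$ and applying Lemma 2.1 gives (c)⇒(a). **This proves Theorem B.**

*Proof of Theorem A.* For a rational polyhedron $P$, let $\hat P$ be the cone over $\{1\}\times P$, including $0$. Homogenisation identifies $\mathscr M(P)$ with $\mathscr F(\hat P)$, the unit being the first coordinate.

For a unital extension $G\to H$, projectivity over $G$ means the same among unital ℓ-groups as among all ℓ-groups. To see this, take a surjection of extensions of $G$, and pass to the ℓ-ideals generated by the images of the unit. The restricted map is still surjective, by truncation, and every $G$-homomorphism from $H$ lands in the corresponding ideal.

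We may therefore apply Theorem B to $\hat E$ over $\hat B$, with the fan of cones over the cells. Condition (b2) is (ii), rescaled by $d$. Condition (b3) is (iii), since $\delta(\{0\})=0$.

If (b1) holds, then $E$ is a retract over $B$ of $B\times\mathbb R^n$, which gives (i). Conversely, assume (i), and choose a cube $D$ with $E\subseteq B\times D$. A Serre fibration with contractible fibres has the lifting property for all CW pairs. Applied to $(B\times D,E)$, this gives a continuous retraction over $B$. Retracting $\mathbb R^n$ onto $D$ first, we get a retraction $\rho:B\times\mathbb R^n\to E$ over $B$. Put
$$\hat\rho(\lambda,\lambda b,y)=\lambda\,(1,\rho(b,y/\lambda))\quad(\lambda>0),\qquad \hat\rho(0,0,y)=0.$$
This is continuous because $E$ is bounded, so (b1) holds. ∎

**The two classical cases.** If $B=\{0\}$, condition (c) of Theorem B is vacuous. This is the Baker–Beynon theorem.

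Now let $B=\mathbb R_{\ge0}$ and $E=\hat P$, with the fan coming from a regular triangulation of $P$. At $\sigma=\{0\}$, condition (L$_\sigma$) is vacuous, and (T$_\sigma$) says that $P$ is contractible and has an integer point. At the cone over a simplex $S$, condition (T$_\sigma$) is vacuous. There $\Gamma$ is cyclic, of order the gcd of the denominators of the vertices of $S$. So (L$_\sigma$) says that $S$ is not maximal if this gcd exceeds $1$. This is Cabrer's theorem.

Bases that are not finitely presented reduce to our theorems by a standard argument.

**Corollary 6.2.** *Let $G$ be any ℓ-group, respectively any MV-algebra. The finitely generated projective extensions of $G$ are exactly the pushouts, along homomorphisms $G_0\to G$ with $G_0$ finitely presented, of the extensions $G_0\to H_0$ described by Theorem B, respectively Theorem A.*

*Proof.* Write $G[y]$ for the free extension on a finite tuple $y$. A finitely generated projective extension is a retract of some $G[y]$. So it has the form $G[y]/(y=t(a,y))$, where $a$ is a finite tuple in $G$ and $t(a,t(a,y))=t(a,y)$ holds in $G[y]$.

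Now $G$ is a filtered colimit of finitely presented algebras, and $G\mapsto G[y]$ preserves filtered colimits. So $a$ and these finitely many identities come from some finitely presented $G_0$. The same presentation then defines a retract $H_0$ of $G_0[y]$. Conversely, pushouts preserve free extensions and their retracts. ∎

## 7. Extending $\mathbb Z$-maps

Let $B$ and $E\subseteq B\times\mathbb R^n$ be compact rational polyhedra. Call $p:E\to B$ *smooth* if $\hat E$ satisfies (L$_\sigma$) and (T$_\sigma$) over $\hat B$ for every cone $\sigma\ne\{0\}$. For $B=\mathbb R^0$, this means that $E$ is strongly regular. Part 2 below is an h-principle in the sense of Oka and Gromov.

**Theorem 7.1.**

1. *$p$ is smooth if and only if $E$ is a $\mathbb Z$-retract over $B$ of a rational polyhedral neighbourhood of $E$ in $B\times\mathbb R^n$.*
2. *Let $p$ be smooth. Let $P\subseteq Q$ be rational polyhedra, and let $s:Q\to E$ be a continuous map such that $ps$ and $s|_P$ are $\mathbb Z$-maps. Then $s$ is homotopic to a $\mathbb Z$-map, over $B$ and relative to $P$, if and only if the following holds: for every rational $q\in Q$, the component of $s(q)$ in its fibre contains a rational point whose denominator divides $\operatorname{den}(q)$.*

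*Proof.* By Lemmas 3.2 and 6.1, $p$ is smooth exactly when all nonzero points of $\hat E$ are smooth. In that case, take $R$ from Lemma 4.1. Slice $R^{-1}(\hat E)$ at height $1$ and intersect it with a large cube. This gives a neighbourhood that $R$ retracts onto $E$. Conversely, homogenise a neighbourhood retraction and differentiate it as in Lemma 3.2. This shows that all nonzero points are smooth, and proves part 1.

The condition in part 2 is necessary because a $\mathbb Z$-map sends $q$ to a point whose denominator divides $\operatorname{den}(q)$. For sufficiency, note that the primitive lattice points of $\hat Q$ are the vectors $\operatorname{den}(q)(1,q)$. So Proposition 4.3 applies to the homogenisation of $s$. Restrict the resulting solution and homotopy to height $1$. ∎

*Proof of Theorem C.* Suppose $P$ is a $\mathbb Z$-retract of $Q$. The first and third conditions are immediate. By Theorem 7.1(1), $Q$ is a $\mathbb Z$-retract of a neighbourhood. Hence so is $P$, and $P$ is strongly regular.

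Conversely, let $s:Q\to P$ be a continuous retraction. Then $P$ is connected. Apply Theorem 7.1(2) with $E=P$ and $B=\mathbb R^0$. ∎

## 8. Sharpness and infinitely generated algebras

**Theorem D.** *Let $k\ge2$, let $B=[0,1]^{k-1}$, and let $L$ be a nonempty finite simplicial complex. There is a rational polyhedron $E\subseteq B\times\mathbb R^n$ with the following properties.*

1. *$E\to B$ is a trivial piecewise linear bundle, has a $\mathbb Z$-section, and satisfies (i) and (ii) of Theorem A.*
2. *Every finite fibre power $E\times_B\dots\times_BE$ is dual to a projective unital ℓ-group.*
3. *$\mathscr M(E)$ is projective over $\mathscr M(B)$ if and only if $L$ is $(k-2)$-connected.*
4. *If $L$ is $(k-3)$-connected, the extension becomes projective after base change along any $\mathbb Z$-map $B'\to B$ with $\dim B'<k-1$.*

Taking $L=S^{k-2}$ shows that no level of (iii) can be omitted. It also shows that projectivity cannot be tested on fibres, or on families of any bounded dimension.

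*Proof.* For large $n\ge k$, embed $L$ as a rational polyhedron in the interior of a facet of $[-1,1]^n$. Let $N$ be a rational regular neighbourhood of $L$ in that facet [RS]. It is a PL $(n-1)$-manifold with boundary, homotopy equivalent to $L$. Let $Y$ be the cone on $N$ with apex $0$. Dilate $Y$ by an integer so that it contains $y_0+[-1,1]^n$ for some $y_0\in\mathbb Z^n$. Put
$$a(b)=\tfrac12(1,b,0,\dots,0),\qquad E=\{(b,\,a(b)+y):b\in B,\ y\in Y\}.$$
This is a trivial bundle with contractible fibre, and $b\mapsto(b,y_0)$ is a $\mathbb Z$-section.

The set $Y$ is a finite union of $n$-simplexes. Fix a small cube in each of them, and shrink it towards a given point of that simplex. This shows that, for large $d$, every point of $Y$ is within $O(1/d)$ of a cube of side $1/d$ contained in $Y$. Every translate of such a cube meets $\frac1d\mathbb Z^n$. This gives (ii) for large $d$, and the section handles the finitely many remaining $d$. So part 1 holds.

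Each finite fibre power is contractible and contains an integer point. It is a union of full-dimensional polytopes, hence strongly regular. Part 2 follows from Cabrer's theorem.

For parts 3 and 4, let $g:B'\to B$ be a $\mathbb Z$-map. Triangulate $B'$ rationally so that $g$ is affine on simplexes. Triangulate $Y$ rationally, with $0$ as a vertex. The pullback of $E$ has cells
$$S=\{(b',\,a(g(b'))+y):b'\in A,\ y\in D\},$$
where $A$ and $D$ are simplexes of the two triangulations. The space $\Lambda(S)$ is homotopy equivalent to the link of $D$ in $Y$.

If $D\ne\{0\}$, this link is a sphere or ball of dimension $n-\dim D-1$, because $Y\setminus\{0\}$ is a PL $n$-manifold with boundary. Lemma 3.1 gives $\delta(S)\le n-\dim D$. So (iii) holds at $S$.

If $D=\{0\}$, the link is homotopy equivalent to $L$, and $\delta(S)\le\dim A+1$. By Theorem A, this proves part 4 and the "if" direction of part 3.

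Finally, let $g$ be the identity, $D=\{0\}$ and $\dim A=k-1$. The span of $\{1\}\times S$ is $\{(z,z/2,0):z\in\mathbb R^k\}$. Thus $\Gamma(S)=(\mathbb Z/2)^k$ and $\delta(S)=k$. This proves the "only if" direction of part 3. ∎

Now let $(E_i\to B)_{i\in I}$ be any family of $\mathbb Z$-maps of rational polyhedra. For finite $J\subseteq I$, let $E_J$ be the fibre product over $B$ of the $E_j$ with $j\in J$. In particular, $E_\varnothing=B$.

**Theorem E.** *The coproduct $H$ of the $\mathscr M(E_i)$, amalgamated over $\mathscr M(B)$, is a projective unital ℓ-group if and only if there is a finite $J\subseteq I$ such that:*

* *$E_J$ is contractible, is strongly regular, and has an integer point;*
* *for every $i\notin J$, the projection $E_{J\cup\{i\}}\to E_J$ satisfies (i)–(iii) of Theorem A.*

*Proof.* Suppose such a $J$ exists. Then $H$ is a coproduct over $\mathscr M(E_J)$ of projective extensions, so it is projective over $\mathscr M(E_J)$. Since $\mathscr M(E_J)$ is projective, so is $H$.

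For the converse we work with MV-algebras. Choose presentations with $B\subseteq[0,1]^m$ and $E_i\subseteq B\times[0,1]^{n_i}$. Then $H$ has generators $b$ and $(y_i)_{i\in I}$, subject to the relations defining $B$ and the $E_i$. Let $X$ be the set of points of $[0,1]^m\times\prod_i[0,1]^{n_i}$ satisfying all these relations.

If $H$ is projective, this presentation splits. A splitting gives a self-map $r=(r_B,(r_i)_{i\in I})$ of the cube with values in $X$. Each coordinate of $r$ is a $\mathbb Z$-map of finitely many variables, and is congruent to the corresponding generator modulo the relations. In particular, $r$ fixes $X$.

Choose a finite $J$ so large that $r_B$ depends only on $x=(b,(y_j)_{j\in J})$, and that the congruences $r_B\equiv b$ follow from the relations of $E_J$. Then $r_B(x)=b$ for $x\in E_J$. For $i\notin J$, put $s_i(x)=r_i(x,0)$, and let $s=(s_i)_{i\notin J}$. If $x\in E_J$, then $r(x,0)\in X$ has base coordinate $b$. So $(b,s_i(x))\in E_i$ for all $i\notin J$, and therefore $(x,s(x))\in X$.

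It follows that $x\mapsto r(x,s(x))$, followed by projection to the $x$-coordinates, is a $\mathbb Z$-retraction of a finite cube onto $E_J$. This gives the first condition.

For $i\notin J$, consider the $\mathbb Z$-map
$$(x,y_i)\longmapsto\Big(x,\ r_i\big(x,\ y_i,\ (s_l(x))_{l\notin J\cup\{i\}}\big)\Big)$$
on $E_J\times[0,1]^{n_i}$. It takes values in $E_{J\cup\{i\}}$ because $r_B(x)=b$. It fixes $E_{J\cup\{i\}}$ because $r$ fixes $X$. So $\mathscr M(E_{J\cup\{i\}})$ is projective over $\mathscr M(E_J)$, and Theorem A gives the second condition. ∎

**Corollary 8.1.** *Let $k$, $L$ and $E\to B$ be as in Theorem D. Let $H$ be the coproduct of infinitely many copies of $\mathscr M(E)$, amalgamated over $\mathscr M(B)$. Then $H$ is projective if and only if $L$ is $(k-2)$-connected.*

*Proof.* If $L$ is $(k-2)$-connected, apply Theorem E with $J=\varnothing$. Conversely, let $H$ be projective, take $J$ from Theorem E, and choose $i\notin J$. Pulling back $E_{J\cup\{i\}}\to E_J$ along a $\mathbb Z$-section $B\to E_J$ gives $E\to B$. So $\mathscr M(E)$ is projective over $\mathscr M(B)$, and Theorem D applies. ∎

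With countably many copies, $H$ is always the union of a chain of finitely generated projective algebras, each a retract of the next. Its maximal spectrum is the absolute retract $B\times Y^{\mathbb N}$. Nevertheless, its projectivity depends on the homotopy groups of $L$ up to degree $k-2$, and $k$ is arbitrary.
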